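\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\grad}{\operatorname{grad}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Constant ratio submanifolds with respect to arbitrary conformal Killing vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{Key words and phrases:} {\small\em constant ratio property, principal direction property, conformal Killing vector field, Neumann system, Bernstein theorem.}

\begin{abstract}
Manfio, Tojeiro and Van der Veken classified the submanifolds that have the constant ratio property with respect to a parallel vector field of $\Q^n_\epsilon\times\R$, and hence with respect to the standard generators of the conformal Lie algebra of $\R^n$. We extend their description, in every codimension, to every vector field on every Riemannian manifold. For hypersurfaces of space forms and an arbitrary conformal Killing vector field $\Z$, we integrate the problem by hyperelliptic quadratures. We then prove a rigidity theorem for the fields with $\Z^\perp$ not integrable, which form an open dense subset of the conformal algebra. A constant ratio hypersurface transversal to such a field can have the principal direction property, or a complete flow of the tangent component of $\Z$, only if $\Z$ is conformally equivalent to a multiple of $x+bJx$ on $\mathbb{C}^{n/2}$ and the hypersurface is part of a round sphere. If such a field is Killing, it is tangent to every complete constant ratio hypersurface along which it has no zeros.
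\end{abstract}

\section{Introduction}

Along an isometric immersion $f\colon M^m\to N^n$, a vector field $\Z$ of $N^n$ splits into a tangent part $\Z_f^T$ and a normal part $\Z_f^\perp$. In the terminology of \cite{mtv}, $f$ has the \emph{constant ratio property} with respect to $\Z$ if $\Z^T_f$ is identically zero, or if it has no zeros and $\|\Z_f^\perp\|/\|\Z_f^T\|$ is constant. It has the \emph{principal direction property} if $\Z_f^T$ is everywhere an eigenvector of every shape operator. For hypersurfaces, the first property means that $\Z$ meets $f$ at a constant angle.

The constant ratio property has been studied one vector field at a time. See \cite{dr} for constant vector fields of $\R^n$, \cite{ch} for the radial field, \cite{to} and \cite{gpr} for the vertical field of products and warped products, and \cite{mn} for rotations of $\R^3$. The most general results we know are those of Manfio, Tojeiro and Van der Veken. Their main theorem \cite[Theorem 5]{mtv} treats $\partial/\partial t$ on $\Q^n_\epsilon\times\R$ in any codimension, where $\Q^n_\epsilon$ is the simply connected space form of curvature $\epsilon$. By conformal invariance, they deduce a classification for each standard generator of the Lie algebra of conformal Killing vector fields of $\R^n$.

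Since the property is not linear in $\Z$, this gives no information on sums of generators. In fact, a field that is conformally related to a parallel one has an integrable orthogonal distribution. Call a conformal Killing vector field \emph{twisted} if its orthogonal distribution is not integrable. For $n\geq3$ the twisted fields form an open dense subset of the conformal algebra, which contains the screw motions and the Hopf fields. The classifications we know for twisted fields concern surfaces and a distinguished unit Killing field of a homogeneous $3$-manifold, as in \cite{fmv} and \cite{mo}. Recent work in general ambient spaces assumes that $\Z$ is parallel along the surface \cite{sfs} or torse-forming \cite{adk}.

Our first result, Theorem \ref{thm:main}, describes all immersions with the constant ratio property, with no restriction on $N^n$, on $\Z$ or on the codimension. When $\Z$ is conformal Killing, the description involves only the flow of $\Z$ and geodesics. For hypersurfaces of a space form we compute these geodesics for every $\Z$ in the conformal algebra (Theorem \ref{thm:explicit}). The answer involves a hyperelliptic curve of genus at most $(n-1)/2$, and the fields of \cite{mtv} all have genus zero.

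We then turn to global questions, where twisted fields behave very differently. The descriptions in \cite{mtv} are global when the integral curves of $\Z_f^T$ are defined on $\R$. Moreover, for the fields considered there, a constant ratio hypersurface with $\Z^T_f\neq0$ always has the principal direction property. Theorem \ref{thm:rigid} shows that, for a twisted field and a transversal hypersurface, each of these two conditions holds in just one situation: $\Z$ is equivalent to $x+bJx$, with $J$ an orthogonal complex structure of $\R^n$, and the hypersurface lies in a sphere centered at the origin. This classifies the compact hypersurfaces (Corollary \ref{cor:compact}). We also prove a Bernstein type theorem for all twisted Killing fields of all space forms (Theorem \ref{thm:bernstein}). These global results fail in codimension two. We do not classify the submanifolds that have only the principal direction property with respect to a twisted field.

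Our tools are classical. Theorem \ref{thm:main} is an application of Cauchy's method of characteristics, and the composition of geodesics with a Killing flow is familiar from Zermelo navigation \cite{fm}. The link with eikonal functions appears in \cite{dr} and \cite{gpr}. The integration in Section \ref{sec:conf} transfers to the light cone the treatment of the Neumann system in \cite{mos} and \cite{mum}; for closely related integrable metrics and their quadratic integrals see \cite{dv} and \cite{tm}. Lemma \ref{le:riccati} is a version of the Riccati argument of E.~Hopf \cite{ho}, and is related to the invariance theorem of \cite{ma}.

\section{Preliminary lemmas}\label{sec:lemmas}

Manifolds are smooth and connected, and we always assume that $\Z$ has no zeros along $f$. We write $T=\Z^T_f$. If $f$ has the constant ratio property, then
$$\|T\|=\sin\theta\,\|\Z\|,\qquad \|\Z_f^\perp\|=c\,\|\Z\|,\qquad c=\cos\theta,$$
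for a constant $\theta\in[0,\pi/2]$, the \emph{angle} of $f$. We call $f$ \emph{$\Z$-invariant} if $\theta=\pi/2$, and \emph{oblique} if $0<\theta<\pi/2$.

The vector field $T$, the angle and the principal direction property are unchanged by conformal changes of the ambient metric \cite[Lemma 3]{mtv}. We may therefore remove the zeros of $\Z$ and divide the metric by $\|\Z\|^2$. In this \emph{normalized metric} $\Z$ has unit length, and it is a Killing field if it was conformal Killing. We denote by $\Phi_t$ the flow of $\Z$ and by $\varphi_t$ that of $T$. We also put $Lv=\nabla_v\Z$.

\begin{lemma}\label{le:char}
Let $\Z$ be a unit vector field, and let $f$ be a hypersurface with a unit normal $\nu$ such that $\<\Z,\nu\>=c$ is constant. Then
$$\nabla_T\nu=-L^t\nu+\<L\nu,\nu\>\nu.$$
If $\Z$ is Killing and $T\neq0$, then $f$ has the principal direction property if and only if $L\nu=0$.
\end{lemma}
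\begin{proof}
For $v$ tangent to $f$, the symmetry of the shape operator gives
$$0=v\<\Z,\nu\>=\<Lv,\nu\>+\<T,\nabla_v\nu\>=\<v,L^t\nu+\nabla_T\nu\>,$$
and the formula follows. If $\Z$ is Killing, it reads $\nabla_T\nu=L\nu$. The vector $L\nu$ is orthogonal to $\nu$ and to $\Z$, hence to $T$. So it is a multiple of $T$ only if it is zero.
\end{proof}

\begin{lemma}\label{le:eikonal}
In Lemma \ref{le:char}, suppose that $c>0$ and that $\Z$ is Killing, with flow defined on $\R$. Then
$$\Psi\colon\R\times M\to N,\qquad \Psi(t,x)=\Phi_t(f(x)),$$
is a local diffeomorphism. In the metric induced by $\Psi$, the function $u=ct$ satisfies $\|\grad u\|=1$ and $\Z u=c$. The field $\grad u$ extends $\nu$, and its integral curves are the geodesics $s\mapsto(t+s/c,\varphi_{-s/c}(x))$.
\end{lemma}
\begin{proof}
We have $\Psi_*\partial_t=\Z$, which is transversal to each hypersurface $\Phi_t\circ f$. The vector $\Psi_*(\partial_t-T)/c=\Phi_{t*}\nu$ is a unit normal to this hypersurface, and $u$ has derivative $1$ along $(\partial_t-T)/c$. Thus $\grad u=(\partial_t-T)/c$. The integral curves of a unit gradient are geodesics.
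\end{proof}

Recall that a \emph{Killing tensor} is a field $S$ of symmetric endomorphisms such that $\<S\sigma',\sigma'\>$ is constant along every geodesic $\sigma$.

\begin{lemma}\label{le:riccati}
Let $\nu=\grad u$ be a unit vector field on a Riemannian manifold, with integral curves defined on $\R$. Let either $Y$ be a bounded Killing vector field and $w=\<Y,\nu\>$, or $Y=S\nu$ and $w=\frac12\<S\nu,\nu\>$ for a bounded Killing tensor $S$. Then $w$ is constant, and along each integral curve of $\nu$ the field $Y$ vanishes everywhere or nowhere.
\end{lemma}
\begin{proof}
Let $H=\nabla\nu$, which is symmetric. We use the skew-symmetry of $\nabla Y$ in the first case, and the identity $\<(\nabla_vS)\nu,\nu\>=-2\<(\nabla_\nu S)\nu,v\>$ in the second. Both give
$$\grad w=HY-\nabla_\nu Y.$$
Since the integral curves of $\nu$ are geodesics, $\<\grad w,\nu\>=0$. Differentiating this yields $\nabla_\nu\grad w=-H\grad w$. Hence, along an integral curve, $q=\<Y,\grad w\>$ satisfies
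$$q'=-\|\grad w\|^2\leq-\delta q^2$$
for some $\delta>0$, because $Y$ is bounded. A solution of this inequality that is nonzero at some point blows up in finite time in one direction. So $q=0$, and then $\grad w=0$. Consequently $Y$ satisfies the linear equation $\nabla_\nu Y=HY$.
\end{proof}

\section{Constant ratio property with respect to an arbitrary vector field}

Let $\Z$ be a nowhere vanishing vector field on $N^n$, which we endow with the normalized metric. The $\Z$-invariant immersions $\psi\colon P^{m+1}\to N^n$ are locally the maps $(t,y)\mapsto\Phi_t(\psi_0(y))$, where $\psi_0$ is any immersion of an $m$-manifold that is nowhere tangent to $\Z$. We give $P$ the induced metric. Then $\Z$ induces a unit vector field on $P$, which is Killing if $\Z$ is. We keep the notation $\Z$, $\Phi_t$, $L$ for the corresponding objects on $P$.

Fix $\theta\in(0,\pi/2)$. By \emph{initial data} in $P^{m+1}$ we mean an immersion $h\colon\Sigma^{m-1}\to P^{m+1}$ and a unit normal field $\nu_0$ along $h$ such that
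$$\|\Z^T_h\|<\sin\theta\qquad\mbox{and}\qquad\<\Z,\nu_0\>=c.$$
The inequality is an open condition on $h$. When it holds, there are exactly two choices of $\nu_0$ at each point.

\begin{theorem}\label{thm:main}
Let $\psi\colon P^{m+1}\to N^n$ be $\Z$-invariant and let $(h,\nu_0)$ be initial data in $P$. Let $(\gamma,\nu)(s,x)$ be the solution of the ordinary differential equation
\begin{equation}\label{eq:ode}
\partial_s\gamma=\Z-c\nu,\qquad \nabla_{\partial_s}\nu=-L^t\nu+\<L\nu,\nu\>\nu
\end{equation}
on $TP$ that equals $(h(x),\nu_0(x))$ at $s=0$. Then $f=\psi\circ\gamma$ is regular along $\{0\}\times\Sigma$. On the set of its regular points it has the constant ratio property with angle $\theta$, and $T=\partial_s$. If $\Z$ is conformal Killing, then
\begin{equation}\label{eq:killing}
\gamma(s,x)=\Phi_s\big(\exp^P_{h(x)}(-cs\,\nu_0(x))\big)
\end{equation}
wherever the right-hand side is defined.

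Conversely, an immersion $f\colon M^m\to N^n$ with the constant ratio property is either orthogonal to $\Z$, or $\Z$-invariant, or locally of this form. In the last case, for any hypersurface $\Sigma\subset M$ transversal to $T$, the map $(s,x)\mapsto f(\varphi_s(x))$ has this form on its whole domain in $\R\times\Sigma$.
\end{theorem}
\begin{proof}
Put $\kappa=\<L\nu,\nu\>$ and denote $s$-derivatives by primes. By (\ref{eq:ode}),
$$(\|\nu\|^2-1)'=2\kappa(\|\nu\|^2-1),\qquad(\<\Z,\nu\>-c)'=\kappa(\<\Z,\nu\>-c).$$
Thus $\|\nu\|=1$ and $\<\Z,\nu\>=c$ for all $s$, and in particular $\<\partial_s\gamma,\nu\>=0$. For $v\in T\Sigma$ we have $\nabla_{\partial_s}\gamma_*v=L\gamma_*v-c\nabla_v\nu$, whence
$$\<\gamma_*v,\nu\>'=\kappa\<\gamma_*v,\nu\>.$$
So $\<\gamma_*v,\nu\>=0$ for all $s$. At regular points, $\gamma$ is therefore a hypersurface of $P$ with unit normal $\nu$, and $\Z=\partial_s\gamma+c\nu$ is the orthogonal decomposition of $\Z$. As $\psi$ is isometric and tangent to $\Z$, the map $f$ has angle $\theta$ and $T=\partial_s$. At $s=0$, the component of $\partial_s\gamma$ normal to $h$ is $\Z_h^\perp-c\nu_0$. It is nonzero because $\|\Z_h^\perp\|>c$, and this proves regularity.

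If $\Z$ is Killing, the second equation in (\ref{eq:ode}) is $\nabla_{\partial_s}\nu=L\nu$. For any geodesic $\sigma$ of $P$, the pair $\gamma(s)=\Phi_s(\sigma(-cs))$, $\nu(s)=\Phi_{s*}\sigma'(-cs)$ solves the system, since $\Phi_s$ is an isometry. This gives (\ref{eq:killing}).

Conversely, let $f$ be oblique. Let $P\subset\R\times M$ be the domain of $\psi(t,x)=\Phi_t(f(x))$. Since $\Z$ is nowhere tangent to $f$, this is a $\Z$-invariant immersion. In $P$, the hypersurface $M=\{0\}\times M$ has the unit normal $\nu=\Z_f^\perp/c$, and $\<\Z,\nu\>=c$. By Lemma \ref{le:char}, the integral curves of $T=\Z-c\nu$, together with $\nu$, solve (\ref{eq:ode}). If $\Sigma\subset M$ is transversal to $T$, the projection of $\Z$ onto $T\Sigma$ is that of $T$, so its length is less than $\sin\theta$. Hence $\Sigma$ and $\nu|_\Sigma$ are initial data, and the claim follows.
\end{proof}

\begin{remark}
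Let $N=\Q^n_\epsilon\times\R$ and $\Z=\partial_t$. Locally, $\psi=\phi\times\mathrm{id}$ for an immersion $\phi$ into $\Q^n_\epsilon$. Take for $\Sigma$ a level set of the height function. Let $(r,x)$ be normal geodesic coordinates about $\Sigma$ in the domain of $\phi$, with $\nu_0=\cos\theta\,\partial_t-\sin\theta\,\partial_r$. Then (\ref{eq:killing}) becomes $f=(\phi(r,x),r\tan\theta)$ with $r=s\sin\theta\cos\theta$. This is Theorem 5 of \cite{mtv}.
\end{remark}

\section{The case of conformal Killing vector fields of space forms}\label{sec:conf}

From now on $n\geq3$. We regard $\Q^n_\epsilon$ conformally as an open subset of $\Sf^n$, and $\Sf^n$ as the set of rays in the upper light cone of the Lorentz space $\Le=\R^{n+2}_1$. By Liouville's theorem, a conformal Killing field $\Z\neq0$ extends to $\Sf^n$, and its flow is induced by $e^{tB}$ for some $B\in\mathfrak{so}(\Le)$. Put $C=B^2$, which is symmetric. The complement of the zeros of $\Z$, with the normalized metric, is the section
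$$N_\Z=\{X:\ \<X,X\>=0,\ \<CX,X\>=-1\}$$
of the upper light cone, and on it $\Z(X)=BX$. This manifold is complete, because the round length of $\Z$ is a Lipschitz function on $\Sf^n$.

We use the standard normal forms of elements of $\mathfrak{so}(\Le)$. Up to a M\"obius transformation and a constant factor, $\Z$ is one of the following fields, with $K$ skew-symmetric:
\begin{itemize}
\item \emph{elliptic}: $\Z(x)=Kx$ on $\Sf^n\subset\R^{n+1}$;
\item \emph{parabolic}: $\Z(t,y)=\partial_t+Ky$ on $\R\times\R^{n-1}$;
\item \emph{loxodromic}: $\Z(x)=x+Kx$ on $\R^n$.
\end{itemize}
Computing $\Z^\flat\wedge d\Z^\flat$ shows that $\Z$ is twisted precisely when $\operatorname{rank}K\geq4$ in the elliptic case, and when $K\neq0$ in the other two. The untwisted fields are thus the rotations, the constant fields and the radial field, all treated in \cite{mtv}.

There is a corresponding $B$-invariant orthogonal splitting
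$$\Le=\Le_0\oplus E_1\oplus\dots\oplus E_k,\qquad X=X_0+X_1+\dots+X_k.$$
The $E_j$ are spacelike eigenspaces of $K^2$, on which $C=\lambda_jI$, with $\lambda_1<\dots<\lambda_k\leq0$. In the elliptic and parabolic cases we include $\ker K$ in $\Le_0$, so that $\lambda_k<0$. The subspace $\Le_0$ is timelike, and on it:
\begin{itemize}
\item $C=0$ in the elliptic case;
\item $C=-\<\cdot,v_0\>v_0$, with $v_0$ null and $Bv_0=0$, in the parabolic case;
\item $C=I$, and $\dim\Le_0=2$, in the loxodromic case.
\end{itemize}
Let $\chi$ be the minimal polynomial of $C$, and put
$$g=\deg\chi-2.$$
In the elliptic and loxodromic cases $g=k-1$. In the parabolic case $g=k$, and we set $\lambda_{k+1}=0$. As $\dim E_j\geq2$ when $\lambda_j<0$, we always have $0\leq g\leq(n-1)/2$.

The operator $G_z=\chi(z)(z-C)^{-1}$ is a polynomial in $z$. For $X\in N_\Z$ and $v\in T_XN_\Z$ we define the polynomials
$$U=\<G_zX,X\>,\qquad V=\<G_zX,v\>,\qquad W=\<G_zv,v\>,$$
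$$p=-U,\qquad R=V^2-UW.$$
Along a geodesic $X(s)$ we take $v=X'(s)$. Primes always denote derivatives in $s$.

\begin{lemma}\label{le:cone}
The following assertions hold.
\begin{itemize}
\item[(i)] The second fundamental form of $N_\Z\subset\Le$ is
$$\alpha(v,\xi)=\<v,\xi\>CX+\big(\<Cv,\xi\>+\<CX,CX\>\<v,\xi\>\big)X.$$
Unit speed geodesics satisfy
\begin{equation}\label{eq:neumann}
X''=(C+\mu)X,\qquad\mu=\<CX',X'\>+\<CX,CX\>.
\end{equation}
For a unit tangent vector $\xi\perp X'$, the sectional curvature of the plane spanned by $X'$ and $\xi$ is $-\mu-\<C\xi,\xi\>$.
\item[(ii)] The polynomial $p$ is monic of degree $g$, with real roots $z_j\in[\lambda_j,\lambda_{j+1}]$, $1\leq j\leq g$. These roots lie in the open intervals if $X_1,\dots,X_k$ are all nonzero.
\item[(iii)] If $\|v\|=1$, then $R$ is monic of degree $2g+1$, and $R(\lambda_j)\leq0$ for $1\leq j\leq g+1$.
\item[(iv)] Along a unit speed geodesic, $R$ does not depend on $s$, and
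\begin{equation}\label{eq:p}
(p')^2-2pp''+4(z+\mu)p^2=4R,\qquad p'''=4(z+\mu)p'+2\mu'p.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(i) The normal space is the Lorentzian plane spanned by $X$ and $CX$. The formula for $\alpha$ follows from $\<\alpha(v,\xi),X\>=-\<v,\xi\>$ and $\<\alpha(v,\xi),CX\>=-\<Cv,\xi\>$. The rest follows from this formula and the Gauss equation.

(ii) Expanding $(z-C)^{-1}=\sum_iC^iz^{-i-1}$ at infinity gives
\begin{equation}\label{eq:exp}
U/\chi=-z^{-2}+O(z^{-3}),\quad V/\chi=O(z^{-3}),\quad W/\chi=\|v\|^2z^{-1}+O(z^{-2}).
\end{equation}
So $p$ is monic of degree $g$. Suppose that $X_1,\dots,X_k\neq0$, and write
$$U/\chi=\sum_{j=1}^k\frac{\|X_j\|^2}{z-\lambda_j}+\<(z-C)^{-1}X_0,X_0\>.$$
In the parabolic case the last term is $\<X_0,X_0\>z^{-1}-\<X,v_0\>^2z^{-2}$, and $\<X,v_0\>\neq0$ because $X$ is not proportional to $v_0$. In all cases, $U/\chi$ goes from $+\infty$ to $-\infty$ on each interval $(\lambda_j,\lambda_{j+1})$, $j\leq g$. This accounts for all the roots. The statement for general $X$ follows by continuity.

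(iii) The first claim follows from (\ref{eq:exp}). The operator $G_{\lambda_j}$ is a multiple of the orthogonal projection onto $E_j$ or, if $j=k+1$, of $\<\cdot,v_0\>v_0$. It is therefore semidefinite, and $R(\lambda_j)\leq0$ is the Cauchy--Schwarz inequality.

(iv) We use (\ref{eq:neumann}), $CG_z=zG_z-\chi I$ and $\<X,X\>=\<X,X'\>=0$ to obtain
$$U'=2V,\qquad V'=W+(z+\mu)U,\qquad W'=2(z+\mu)V.$$
Hence $R'=0$. Eliminating $V$ and $W$ gives (\ref{eq:p}).
\end{proof}

\subsection{Hypersurfaces}

Consider the unit speed geodesic with prescribed $X(0)$ and $X'(0)$. These data determine algebraically the polynomial $R$ and the values of $p,p',p''$ at $s=0$. Let $p_0(z)$ be the monic greatest common divisor of these three values, and put
$$\tilde p=p/p_0,\qquad\tilde R=R/p_0^2,\qquad l=g-\deg p_0.$$

\begin{theorem}\label{thm:explicit}
Let $\Z\neq0$ be any conformal Killing vector field of $\Sf^n$, $n\geq3$, and let $(h,\nu_0)$ be initial data in $N_\Z$. For each $x\in\Sigma^{n-2}$, consider the geodesic with $X(0)=h(x)$ and $X'(0)=\nu_0(x)$.

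The function $\tilde p(\cdot,s)$ is a polynomial of degree $l\leq(n-1)/2$. Outside a discrete set of values of $s$, its roots $\zeta_1,\dots,\zeta_l$ solve the Jacobi inversion problem
\begin{equation}\label{eq:abel}
\sum_{j=1}^l\frac{\zeta_j^{\,i}\,d\zeta_j}{\sqrt{\tilde R(\zeta_j)}}=2\delta_{i,l-1}\,ds,\qquad0\leq i\leq l-1,
\end{equation}
where $\sqrt{\tilde R(\zeta_j)}=-\frac12\tilde p'(\zeta_j,s)$. Let $\Gamma$ be a circle enclosing the spectrum of $C$. For $z\in\Gamma$ set
$$\tau=\int_0^s\frac{dr}{p(z,r)},\qquad\rho=\sqrt{\frac{p(z,s)}{p(z,0)}},\qquad\rho|_{s=0}=1,$$
$$F_0=\rho\Big(\cosh(\tau\sqrt R)-\frac{p'(z,0)}{2}\,\frac{\sinh(\tau\sqrt R)}{\sqrt R}\Big),\qquad
F_1=\rho\,p(z,0)\,\frac{\sinh(\tau\sqrt R)}{\sqrt R}.$$
Then the map
\begin{equation}\label{eq:formula}
f(s,x)=\frac{e^{sB}}{2\pi i}\oint_\Gamma(z-C)^{-1}\big(F_0(z,-cs)\,h(x)+F_1(z,-cs)\,\nu_0(x)\big)\,dz
\end{equation}
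is, at its regular points, a hypersurface of $N_\Z$ with the constant ratio property and angle $\theta$.

Conversely, every oblique hypersurface with the constant ratio property is locally of this form.
\end{theorem}
\begin{proof}
The second equation in (\ref{eq:p}) is linear in $p$ and can be reduced modulo any polynomial in $z$. Hence $p_0$ is the greatest common divisor of all the polynomials $p(\cdot,s)$. The first equation in (\ref{eq:p}) then shows that $\tilde R$ is a polynomial, and that the same equation holds for $\tilde p$ and $\tilde R$.

For fixed $z$, the analytic function $\tilde p(z,\cdot)$ is not identically zero. So, outside a discrete set of values of $s$, the $\zeta_j$ avoid the spectrum of $C$ and the roots of $\tilde R$. They are then simple, by Lemma \ref{le:cone}(ii). Evaluating at $z=\zeta_j$ gives
\begin{equation}\label{eq:dubrovin}
4\tilde R(\zeta_j)=\tilde p'(\zeta_j,s)^2,\qquad\tilde p'(\zeta_j,s)=-\zeta_j'\prod_{a\neq j}(\zeta_j-\zeta_a).
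\end{equation}
Now (\ref{eq:abel}) follows from Lagrange's identity $\sum_j\zeta_j^{\,i}/\prod_{a\neq j}(\zeta_j-\zeta_a)=\delta_{i,l-1}$.

By Lemma \ref{le:cone}(ii), $p$ has no zeros on $\Gamma$. The functions $F=\rho e^{\pm\tau\sqrt R}$ satisfy $F'/F=(p'/2\pm\sqrt R)/p$. Therefore, by (\ref{eq:p}),
$$\frac{F''}{F}=\frac{2pp''-(p')^2+4R}{4p^2}=z+\mu.$$
It follows that $F_0$ and $F_1$ are the solutions of $F''=(z+\mu)F$ with initial values $(F,F')=(1,0)$ and $(0,1)$, respectively. At zeros of $R$ this holds by continuity. These solutions extend to entire functions of $z$, so the solution of (\ref{eq:neumann}) is
$$X(s)=F_0(C,s)\,h(x)+F_1(C,s)\,\nu_0(x).$$
By Cauchy's formula, (\ref{eq:formula}) says that $f(s,x)=e^{sB}X(-cs)$. This is (\ref{eq:killing}) with $P=N_\Z$, and both assertions follow from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
If $g=0$, then $p=1$ and $\mu$ is constant along each geodesic, so (\ref{eq:formula}) is elementary. For instance, for the Hopf field $\Z(x)=Jx$ of any odd-dimensional sphere,
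$$f(s,x)=e^{sJ}\big(\cos(cs)\,h(x)-\sin(cs)\,\nu_0(x)\big).$$
If $n\leq4$, then $g\leq1$, and (\ref{eq:abel}) is solved by elliptic functions or their degenerations. For the screw motion $\partial_t+bJy$ of $\R^3$ the root of $p$ is $z_1=-b^2/(1+b^2|y|^2)$, and $(z_1')^2=4R(z_1)$ with $R$ a cubic.
\end{remark}

\section{Rigidity with respect to twisted vector fields}

The local family in Theorem \ref{thm:explicit} depends on an arbitrary submanifold of codimension two. For twisted fields it has almost no global members.

\begin{theorem}\label{thm:rigid}
Let $\Z$ be a twisted conformal Killing vector field of $\Sf^n$, $n\geq3$. Let $f\colon M^{n-1}\to\Sf^n$ be a hypersurface with the constant ratio property that is not $\Z$-invariant. Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] the integral curves of $\Z_f^T$ are defined on $\R$;
\item[(b)] $f$ has the principal direction property.
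\end{itemize}
Then $n$ is even and, up to a M\"obius transformation and a constant factor in $\Z$,
$$\Z(x)=x+bJx\ \mbox{ on }\R^n,\qquad f(M)\subset\Sf^{n-1}\subset\R^n,$$
where $b\neq0$ and $J$ is an orthogonal complex structure.

Conversely, $\Sf^{n-1}$ has the constant ratio property with respect to $x+bJx$, with $\tan\theta=|b|$, and it satisfies both (a) and (b).
\end{theorem}

The proof uses the following supply of bounded first integrals.

\begin{lemma}\label{le:bounded}
Let $\Z$ be twisted.
\begin{itemize}
\item[(i)] For $D\in\mathfrak{so}(E_1)$, the field $X\mapsto DX_1$ is a bounded Killing field of $N_\Z$.
\item[(ii)] For $z\in\R$, the formula $S_zv=VG_zX-UG_zv$ defines a bounded Killing tensor of $N_\Z$, with $\<S_zv,v\>=R(z)$. It is invertible wherever $\chi(z)p(z)\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Extended by zero, $D$ commutes with $C$, so it generates isometries of $N_\Z$. We have
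$$1=-\<CX_0,X_0\>-\sum_j\lambda_j\|X_j\|^2.$$
The first term is $0$, $\<X,v_0\>^2$ or $\sum_j\|X_j\|^2$ according to the type of $\Z$, so every term is nonnegative. Since $\Z$ is twisted, $\lambda_1<0$, and hence $\|X_1\|^2\leq-1/\lambda_1$.

(ii) From the definition,
$$\<S_zv,X\>=0,\qquad(z-C)S_zv=\chi\,(VX-Uv).$$
The product of the second identity with $X$ gives $\<S_zv,CX\>=0$. Thus $S_zv$ is tangent to $N_\Z$. Clearly $S_z$ is symmetric and $\<S_zv,v\>=R(z)$, so $S_z$ is a Killing tensor by Lemma \ref{le:cone}(iv).

Let $\Lambda$ be the symmetric endomorphism of $T_XN_\Z$ that sends $v$ to the tangent part of $Cv$. As $X$ is normal, the second identity gives
$$(z-\Lambda)S_z=\chi(z)p(z)I.$$
This proves the last claim. It also shows that the eigenvalues of $\Lambda$ are roots of $\chi p$, and these lie in $[\lambda_1,1]$. Hence $S_z=\chi p\,(z-\Lambda)^{-1}$ is bounded on $N_\Z$ for each $z>1$. Since $S_z$ is a polynomial in $z$, interpolation gives boundedness for every $z$.
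\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The converse is clear: $\Sf^{n-1}$ is compact and umbilical, and $x$ and $bJx$ are the normal and tangent parts of $\Z$.

For the direct statement, regard $f$ as a hypersurface of $N_\Z$. We have $c>0$. Let $P=\R\times M$, $u$ and $\nu=\grad u$ be as in Lemma \ref{le:eikonal}. We transfer tensors from $N_\Z$ to $P$ by the local isometry $\Psi$. If $c=1$, then $\Z=\grad u$, so $\Z^\perp$ is integrable on an open set, and hence everywhere by analyticity. Therefore $0<c<1$.

\medskip
\noindent\emph{Step 1: (a) implies $g=0$.} Suppose that $g\geq1$. By Lemma \ref{le:eikonal}, the integral curves of $\nu$ are defined on $\R$. By Lemmas \ref{le:riccati} and \ref{le:bounded}, the polynomial $R(z)=\<S_z\nu,\nu\>$ is the same at all points of $P$.

If $z$ is not an eigenvalue of $C$, the set $\{p(z)=0\}\subset N_\Z$ is nowhere dense. Otherwise the quadratic form of $G_z$ would vanish on an open subset of the light cone, so $G_z$ would be a multiple of $I$, and so would $C$. The sets $\{X_j=0\}$ are also nowhere dense. We can thus choose a point of $P$ at which $X_1,\dots,X_k\neq0$ and no $z_j$ is a root of $R$. There $R(z_j)=V(z_j)^2>0$. By Lemma \ref{le:cone},
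$$\lambda_1<z_1<\lambda_2<\dots<z_g<\lambda_{g+1},\qquad R(\lambda_j)\leq0,\qquad R(+\infty)=+\infty.$$
Counted with multiplicity, $R$ has at least two roots in each of the $g$ intervals $(z_1,z_2),\dots,(z_{g-1},z_g),(z_g,\infty)$. It has a further root $z_*\in[\lambda_1,z_1)$. Since $\deg R=2g+1$, the root $z_*$ is simple and $R>0$ on $(z_*,z_1]$.

Let $X(s)$ be the integral curve of $\nu$ that starts at the chosen point. As long as $z_*<z_1(s)\leq z_1(0)$, the root $z_1(s)$ is simple. Evaluating (\ref{eq:p}) at it, as in (\ref{eq:dubrovin}), gives
$$(z_1')^2=\frac{4R(z_1)}{\prod_{j>1}(z_j-z_1)^2}\geq\delta\,(z_1-z_*)$$
for some $\delta>0$, because the $z_j$ are bounded. Hence, in one of the two time directions, $z_1$ decreases and reaches $z_*$ at a finite time $s_*$. At that time
$$U(z_*)=0,\qquad V(z_*)^2=R(z_*)=0.$$

If $z_*>\lambda_1$, these equalities show that $S_{z_*}\nu$ vanishes at $s_*$. It does not vanish at $s=0$, where $\chi(z_*)p(z_*)\neq0$. This contradicts Lemma \ref{le:riccati}.

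If $z_*=\lambda_1$, then $U(z_*)$ is a nonzero multiple of $\|X_1\|^2$, so $X_1(s_*)=0$. As $\dim E_1\geq2$ and $X_1(0)\neq0$, there is $D\in\mathfrak{so}(E_1)$ with $DX_1(0)\neq0$. The Killing field $DX_1$ again contradicts Lemma \ref{le:riccati}.

\medskip
\noindent\emph{Step 2: (b) implies $g=0$.} By Lemma \ref{le:char} and invariance under $\Phi_t$, we have $\nabla_\nu\Z=0$ on $P$. Moreover, $[\Z,\nu]=0$ and $\nabla_\nu\nu=\nabla_\Z\Z=0$. Hence the unit vector field $\xi=(\nu-c\Z)/\sin\theta$, which is orthogonal to $\Z$, satisfies $\nabla_\xi\xi=\nabla_\xi\Z=0$.

Along an integral curve $X(s)$ of $\xi$, Lemma \ref{le:cone}(i) gives
$$BX'=\alpha(\xi,\Z)=\kappa X$$
for some function $\kappa$. Differentiating, applying $B$ and using (\ref{eq:neumann}), we obtain
$$C(C+\mu)X=\kappa'BX+\kappa^2X.$$
The vector $BX$ has unit length and is orthogonal to every $C^iX$, since $C^iB$ is skew-symmetric. So $\kappa'=0$.

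Thus $X$, $CX$ and $C^2X$ are linearly dependent for all $X$ in an open subset of the light cone. If $\deg\chi\geq3$, this open set would be covered by the kernels of the finitely many operators $\chi_1(C)$, with $\chi_1$ a proper monic divisor of $\chi$. These kernels are proper subspaces, so this is impossible.

\medskip
\noindent\emph{Step 3: the case $g=0$.} A twisted field with $g=0$ is elliptic or loxodromic, and has $k=1$, $\lambda_1<0$ and $\dim E_1\geq4$. Write $C=\lambda_0I$ on $\Le_0$, with $\lambda_0\in\{0,1\}$. Then $N_\Z$ is given by
$$\|X_1\|^2=-\<X_0,X_0\>=1/(\lambda_0-\lambda_1).$$
So it is the Riemannian product of a manifold $Q\subset\Le_0$ and a round sphere $\Sf\subset E_1$ of dimension at least three. In $\Z=BX_0+BX_1$, the second term is a constant multiple of a Hopf field of $\Sf$. The first term is zero in the elliptic case, and is parallel along the curve $Q$ in the loxodromic case.

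We claim that $du$ vanishes on $T\Sf$. Assume (a). By Lemmas \ref{le:riccati} and \ref{le:bounded}, $Yu$ is constant for each Killing field $Y$ coming from $\mathfrak{so}(E_1)$. Hence every bracket of such fields annihilates $u$. Since $\mathfrak{so}(E_1)$ is spanned by brackets, the claim follows.

Now assume (b). The covariant derivative of a Hopf field vanishes only in its own direction. So $\nabla_\nu\Z=0$ implies that the restriction of $du$ to each local copy of $\Sf$ is $q\vartheta$, where $\vartheta$ is the standard contact form and $q$ is a function. Then $0=\vartheta\wedge d(q\vartheta)=q\,\vartheta\wedge d\vartheta$, and $q=0$.

Since $\Z u=c\neq0$, the claim excludes the elliptic case. Hence $\Z=x+Kx$ with $K^2=\lambda_1I$, that is, $K=bJ$. The copies of $\Sf$ are the spheres centered at the origin of $\R^n$, and $f(M)$ lies in one of them. A homothety preserves $\Z$ and makes the radius one.
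\end{proof}

\begin{corollary}\label{cor:compact}
Let $\Z$ be a twisted conformal Killing vector field of $\Q^n_\epsilon$, $n\geq3$, and let $f$ be a hypersurface with the constant ratio property. Assume that $f$ is compact, or that $\epsilon=0$, $f$ is complete and $\Z$ is an affine vector field. Then either $f$ is $\Z$-invariant, or $\Z$ and $f$ are as in the conclusion of Theorem \ref{thm:rigid}.
\end{corollary}
\begin{proof}
Condition (a) holds in both cases. In the second one this follows from completeness and the bound $\|T\|\leq\|\Z\|\leq\mathrm{const}\cdot(1+|f|)$.
\end{proof}

\subsection{The case of Killing vector fields}

On a complete hypersurface of $\Hy^n$, completeness alone does not guarantee condition (a), so the next result needs a further argument.

\begin{theorem}\label{thm:bernstein}
Let $\Z$ be a twisted Killing vector field of $\Q^n_\epsilon$, $n\geq3$, $\epsilon\in\{-1,0,1\}$. Then every complete hypersurface with the constant ratio property, along which $\Z$ has no zeros, is $\Z$-invariant.
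\end{theorem}
\begin{proof}
Killing fields of $\Sf^n$ and $\R^n$ are never loxodromic, so for $\epsilon\geq0$ the result follows from Corollary \ref{cor:compact}. Let $\epsilon=-1$ and suppose that $c>0$.

Either $\Z$ is elliptic, and its zeros form a totally geodesic submanifold of codimension at least four, or $\Z$ has no zeros in $\Hy^n$. In the latter case we may assume that $\Z$ has the parabolic or loxodromic normal form in the half-space model, with $Ke=0$ for the vertical unit vector $e$. In all cases, $\Omega=\Hy^n\setminus\Z^{-1}(0)$ is simply connected.

Consider the local diffeomorphism $\Psi\colon\R\times M\to\Omega$ of Lemma \ref{le:eikonal}. Let $(t(r),x(r))$ be a partial lift of a smooth path $\beta\colon[0,1]\to\Omega$. Then $\Phi_{-t*}\beta'=t'\Z+f_*x'$, and in the hyperbolic metric we get
$$|t'|\,\|\Z(\beta)\|\leq\|\beta'\|/c,\qquad\|x'\|\leq(1+1/c)\|\beta'\|.$$
Since $M$ is complete, the lift extends to $[0,1]$. Thus $\Psi$ is a covering map, hence a diffeomorphism. So $u$ is a function on all of $\Omega$, with $\Z u=c$ and with unit gradient in the normalized metric. We show that no such function exists.

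\medskip
\noindent\emph{Elliptic case.} Each orbit of $\Z$ is relatively compact in $\Omega$, whereas $u$ grows linearly along it.

\medskip
\noindent\emph{Parabolic case.} The Euclidean gradient of $u$ has length $(1+|Ky|^2)^{-1/2}$. The closure of $\{(t,e^{rK}y):r\in\R\}$ is a compact subset of $\Omega$ on which $|Ky|$ is constant. At a maximum of $u$ on this set, the derivative of $u$ along $Ky$ vanishes. Hence
$$c=\Z u=\partial_tu\leq(1+|Ky|^2)^{-1/2}.$$
This is false when $|Ky|$ is large.

\medskip
\noindent\emph{Loxodromic case.} The point of $N_\Z$ over $x\in\R^n$ has component $x/|\Z(x)|$ in $\R^n=E_1\oplus\dots\oplus E_k$. So the function $y=\<X,e\>$ satisfies $y\leq1$, and $\Omega=\{y>0\}$. Let $X\colon(s_-,s_+)\to\Omega$ be the maximal integral curve of $\grad u$ that starts at $x=e$. It is a geodesic of the complete manifold $N_\Z$, so $y$ extends smoothly and vanishes at any finite endpoint. It follows that
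\begin{equation}\label{eq:div}
\int y^{-2}\,ds\quad\mbox{diverges at both $s_-$ and $s_+$.}
\end{equation}
Since $Ce=0$, equation (\ref{eq:neumann}) gives $y''=\mu y$.

We have $\lambda_1<0$, $\dim E_1\geq2$ and $X_1(0)=0$. Choose a unit vector $\xi\in E_1$ orthogonal to $X'(0)$. By (\ref{eq:neumann}), $\<X,\xi\>$ solves a linear equation with zero initial data, so it vanishes. Thus $\xi$ is orthogonal to $X$, $CX$ and $X'$, and it is a parallel vector field of $N_\Z$ along the geodesic. By Lemma \ref{le:cone}(i) and the Riccati equation for the Hessian of $u$, the function $\eta=\operatorname{Hess}u(\xi,\xi)$ satisfies
$$\eta'+\eta^2\leq\mu+\lambda_1.$$
Therefore $q=y^2\eta-yy'$ satisfies
$$q'\leq\lambda_1y^2-q^2/y^2<0.$$
In particular, $q(s_0)\neq0$ for some $s_0$. If $q(s_0)<0$, then $q<0$ and $(1/q)'\geq y^{-2}$ on $[s_0,s_+)$, so $\int_{s_0}^{s_+}y^{-2}ds\leq1/|q(s_0)|$. If $q(s_0)>0$, the same bound holds on $(s_-,s_0]$. Either way we contradict (\ref{eq:div}).
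\end{proof}

\begin{remark}
The hypotheses on the twist and on the codimension are both needed. Hyperplanes of $\R^n$ realize every angle with a constant vector field. For the twisted Killing field $\Z=\partial_t+Ky$ and any $\theta\in(0,\pi/2)$, consider the complete submanifold
$$\{(t,y):\ t=0,\ |Ky|=\tan\theta\}\subset\R^n$$
of codimension two. It is tangent to $Ky$ and normal to $\partial_t$, so it has the constant ratio property with angle $\theta$. It is compact when $K$ is invertible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{adk} M. E. Ayd{\i}n, E. Dilmen and B. Karakaya, \emph{Prescribed angle surfaces associated with torse-forming vector fields in Riemannian manifolds}, arXiv:2605.09553.

\bibitem{ch} B.-Y. Chen, \emph{Constant-ratio hypersurfaces}, Soochow J. Math. 27 (2001).

\bibitem{sfs} L. C. B. da Silva, G. S. Ferreira Jr. and J. D. da Silva, \emph{Curves and surfaces making a constant angle with a parallel transported direction in Riemannian spaces}, arXiv:2403.10716.

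\bibitem{dr} A. J. Di Scala and G. Ruiz-Hern\'andez, \emph{Helix submanifolds of Euclidean spaces}, Monatsh. Math. 157 (2009), 205--215.

\bibitem{dv} C. Duval and G. Valent, \emph{A new integrable system on the sphere and conformally equivariant quantization}, arXiv:1007.2755.

\bibitem{fmv} J. Fastenakels, M. I. Munteanu and J. Van der Veken, \emph{Constant angle surfaces in the Heisenberg group}, Acta Math. Sin. (Engl. Ser.) 27 (2011).

\bibitem{fm} P. Foulon and V. S. Matveev, \emph{Zermelo deformation of Finsler metrics by Killing vector fields}, arXiv:1710.01281.

\bibitem{gpr} E. Garnica, O. Palmas and G. Ruiz-Hern\'andez, \emph{Classification of constant angle hypersurfaces in warped products via eikonal functions}, arXiv:1104.0050.

\bibitem{ho} E. Hopf, \emph{Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. U.S.A. 34 (1948).

\bibitem{ma} E. Maderna, \emph{Invariance of global solutions of the Hamilton--Jacobi equation}, Bull. Soc. Math. France 130 (2002).

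\bibitem{mtv} F. Manfio, R. Tojeiro and J. Van der Veken, \emph{Geometry of submanifolds with respect to ambient vector fields}, arXiv:1909.02892.

\bibitem{mo} S. Montaldo and I. I. Onnis, \emph{Helix surfaces in the Berger sphere}, arXiv:1206.1274.

\bibitem{mos} J. Moser, \emph{Various aspects of integrable Hamiltonian systems}, in: Dynamical Systems, Progr. Math. 8, Birkh\"auser, 1980.

\bibitem{mum} D. Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{mn} M. I. Munteanu and A. I. Nistor, \emph{Surfaces in $\mathbb{E}^3$ making constant angle with Killing vector fields}, arXiv:1010.5795.

\bibitem{to} R. Tojeiro, \emph{On a class of hypersurfaces in $\Sf^n\times\R$ and $\Hy^n\times\R$}, Bull. Braz. Math. Soc. 41 (2010).

\bibitem{tm} P. Topalov and V. S. Matveev, \emph{Geodesic equivalence via integrability}, Geom. Dedicata 96 (2003).

\end{thebibliography}

\end{document}
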